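\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb C}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\e{\varepsilon}
\def\d{\partial}

\begin{document}
\title{Gaugino Condensation, Duality and the\\ Absence of Flat Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modular duality is shown to lift the moduli degeneracy for an arbitrary
modular superpotential and any number of moduli. For the Wilson and 2PI
actions of gaugino condensation, including their nonperturbative K\"ahler
potentials, we derive a sum rule which forbids the moduli to vary along any
family of anti-de Sitter vacua. For the tree-level K\"ahler potential we
prove more. With $S$ duality, or with two or more nonvanishing condensates,
there are only finitely many inequivalent stationary points of nonzero
gravitino mass. This holds for either sign of the vacuum energy, whether or
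not supersymmetry is broken, and without any genericity assumption on the
couplings. The main tool is the Ax--Schanuel theorem for the $j$ function.
Examples show that the hypotheses on the gravitino mass and the condensates
are needed.
\end{abstract}

\section{Introduction}

The dilaton and the moduli of a four-dimensional string vacuum have no
potential in perturbation theory. Gaugino condensation gives them one. It
does not follow that the degeneracy has been lifted, because the stationary
points of a nonzero potential can still fill curves or surfaces. This
happens for the axion in the presence of one condensate, and for the volume
in no-scale models.

In his review \cite{q}, Quevedo described the effective theory below the
condensation scale and argued that consistency with $T$ duality removes the
degeneracy of the moduli. The evidence came from the simplest covariant
superpotential. The general one contains an arbitrary modular function, and
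in the case of $S$ duality this freedom was identified in \cite{q} as the
obstacle to definite statements.

We will see that, for the question of degeneracy, the freedom is harmless.
The derivative of the Dedekind function brings the Eisenstein series $E_2$
into the scalar potential. A flat direction would require algebraic
relations between $E_2$ and the other modular quantities, holding along a
whole curve, and a theorem of transcendence theory excludes them. No tuning
of the superpotential can get around this.

\section{Gaugino Condensation and Duality}

Consider the dilaton $S$ and moduli $T_1,\dots,T_h$, and write
$\tau_i=iT_i$. Duality covariant condensation \cite{filq,cfilq} in several
gauge groups \cite{race} is described by
\be\label{race}
K=-\log(S+S^*)-\sum_i n_i\log(T_i+T_i^*),\qquad
W=\frac{\sum_{a=1}^N Q_a(\tau)\,e^{-\kappa_aS}}{\prod_i\eta(\tau_i)^{2n_i}},
\ee
with $n_i>0$. The exponents are fixed by beta functions and are
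commensurate: $\kappa_a=d_a\kappa$, with $\kappa>0$ and integers
$0\le d_1<\dots<d_N$, $d_N>0$. The case $d_1=0$ allows a term independent
of $S$.

Each $Q_a$ is an arbitrary quotient of polynomials in modular functions of
$\tau_1,\dots,\tau_h$. We take these functions to be holomorphic in the
upper half plane, meromorphic at the cusps, and invariant under a subgroup
$\Gamma$ of finite index in $SL(2,\mathbb Z)$. We work where the
denominators do not vanish. This includes the usual thresholds
$(j-1728)^{m/2}j^{n/3}{\cal P}(j)$ of \cite{cfilq}, and the $Q_a$ need not
factorize over the moduli.

If $S$ duality is imposed \cite{filq2}, the dilaton is simply one of the
$T_i$, with $n_i=1$. The model is then
\be\label{sdual}
K=-\sum_i n_i\log(T_i+T_i^*),\qquad W=Q(\tau)\prod_i\eta(\tau_i)^{-2n_i},
\ee
with $Q$ of the same type as the $Q_a$.

The K\"ahler potential in (\ref{race}) is only a first approximation. Let
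$f_a$ be the gauge kinetic functions and $c_a=3/\kappa_a$ the anomaly
coefficients, normalized so that $W_a=e^{-3f_a/c_a}$ is the $a$th term of
$W$. The Wilson action of \cite{q,bdqq} has
\be\label{wilson}
W=\sum_aW_a,\qquad e^{-K/3}=e^{-K_p/3}-\sum_ak_a|W_a|^{2/3},
\ee
and the 2PI action, which keeps the condensates $U_a$ of \cite{vy}, has
\be\label{2pi}
W=\sum_aU_a\Big[f_a+\frac{c_a}{3}\log U_a+\xi_a\Big],\qquad
e^{-K/3}=e^{-K_p/3}-\sum_ak_a|U_a|^{2/3}.
\ee
Here $k_a\ge0$, and we take
$K_p=K_0(S,S^*)-\sum_in_i\log(T_i+T_i^*)$. The function $K_0$ is not known.
We only assume that it is {\it elementary}. By this we mean built from its
arguments and from constants by finitely many arithmetic operations,
exponentials and logarithms, all regular at the point considered. Power
corrections and terms such as $e^{-\sqrt{S+S^*}}$ are allowed.

These potentials have been studied at length. The self-dual points are
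always stationary \cite{cfilq}. Further extrema have been located for
particular superpotentials with one modulus \cite{cfilq,giu,npp} or several
\cite{kw}. De Sitter no-go theorems are known for several classes of vacua,
recently also with Wilson lines \cite{lrw}. In flux compactifications, tame
geometry shows that the vacuum locus has finitely many connected components
\cite{tame}. Transcendence theory has been applied there to loci with
vanishing superpotential \cite{gm}. To our knowledge three questions remain
open.

\begin{description}
\item[(i)] Can a special choice of $Q$ or $Q_a$ produce a flat direction,
in particular one with broken supersymmetry? A bound on the number of
connected components says nothing about their dimension.
\item[(ii)] With several moduli, can a flat direction survive along a locus
such as $\tau_1=2\tau_2$, or along a curve on which the dilaton compensates
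the motion of the moduli?
\item[(iii)] Does the lifting of the moduli survive in (\ref{wilson}) and
(\ref{2pi}), where the K\"ahler potential is corrected and partly unknown?
\end{description}

Our answers are the following. A stationary point means any solution of
$\d V=0$, stable or not.

\medskip\noindent{\bf Theorem 1.} {\it Consider (\ref{wilson}) or
(\ref{2pi}) in the region where the condensates are nonzero, $e^{-K/3}>0$
and the K\"ahler metric is nondegenerate. All the $T_i$ are constant on each
connected component of the set of stationary points with $V<0$.}

\medskip\noindent{\bf Theorem 2.} {\it Identify points related by
$\Gamma^h$ and by $S\to S+2\pi i/\kappa$.
\begin{description}
\item[(a)] The model (\ref{sdual}) has finitely many stationary points with
$W\ne0$.
\item[(b)] For $N\ge2$, the model (\ref{race}) has finitely many stationary
points with $W\ne0$ and $Q_1Q_N\ne0$.
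\item[(c)] For $N=1$, the stationary points of (\ref{race}) with $W\neq0$
form finitely many circles, along which only ${\rm Im}\,S$ varies.
\end{description}
For fixed $\Gamma$, $n_i$ and $\kappa_a$, these numbers are bounded in terms
of the degrees of $Q$ or the $Q_a$, independently of their coefficients.}

\medskip
Section 3 derives two identities obeyed along any flat direction. Section 4
applies them to question (iii), and section 5 to questions (i) and (ii).

\section{Duality Along a Flat Direction}

By a flat direction we mean a nonconstant real analytic arc of stationary
points, with parameter $t$. On it $V$ equals a constant $V_0$. Nearby points
of a real analytic set can be joined within the set by paths which are
analytic except at finitely many points. Hence a field which is constant on
every flat direction is constant on every connected component of the
stationary set.

\subsection{Modular Basics}

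Write $y={\rm Im}\,\tau$ and define
\be
\chi=\eta^2,\qquad \rho=y|\chi|^2,\qquad
P=\chi^{-2}\Big(E_2-\frac{3}{\pi y}\Big),\qquad du=\chi^2d\tau .
\ee
The Ramanujan equations give $\chi'=\frac{\pi i}{6}E_2\chi$ and
$E_2'=\frac{\pi i}{6}(E_2^2-E_4)$. In the holomorphic coordinate $u$ we
have
\be\label{drho}
\d_u\log\rho=\frac{\pi i}{6}P,\qquad
\d_u\d_{\bar u}\log\rho=-\frac1{4\rho^2}.
\ee
From now on a modular function may belong to any subgroup of finite index.
All such functions are algebraic over $\C(j)$, and $\d_u$ maps them to
modular functions.

Complex conjugates of modular functions are modular functions of
$-\bar\tau$. It is therefore convenient to list the $2h$ variables
$\tau_i,\,-\bar\tau_i$ together as $\zeta_\iota$, and to write $\bar\iota$
for the partner of $\iota$. Partners share the same $n$, $y$ and $\rho$,
and $P_{\bar\iota}=\overline{P_\iota}$. All our potentials have the form
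\be\label{form}
V=\Phi\big(f(\zeta_\iota),\,\rho_i,\,P_\iota,\,\phi,\,\bar\phi\big),
\ee
where $\Phi$ is elementary, $f$ runs over finitely many modular functions,
and $\phi$ stands for the other fields.

Fix a flat direction. Call two nonconstant $\zeta_\iota(t)$ equivalent if
they are related, for all $t$, by a fixed element of $GL^+(2,\mathbb Q)$.
A variable may be equivalent to its own partner. Choose one member
$z_r$ from each class, $r=1,\dots,m$. We write $\iota\in r$ for membership,
and $j_r,\chi_r,E_r,\rho_r,P_r$ for $j,\chi,E_2,\rho,P$ evaluated at $z_r$.

For $\iota\in r$ we have $\zeta_\iota=gz_r$. Let
$J(z)=(d(gz)/dz)^{-1/2}$, which is linear in $z$ with real coefficients.
Then
\be\label{chi}
\chi(gz)=\alpha_\iota(z)J(z)\chi(z).
\ee
The function $\alpha_\iota$ has no zeros, and it is algebraic over $\C(j)$
because $\alpha_\iota^{12}$ is a modular function. The same algebraicity
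holds for $\beta_\iota=\frac{6}{\pi i}\d_u\log\alpha_\iota$. The logarithmic
derivative of (\ref{chi}) gives
\be\label{Pi}
P_\iota=\alpha_\iota^{-2}\Big[\frac{E_r-Y_\iota}{\chi_r^2}+\beta_\iota\Big],
\qquad Y_\iota=\frac{3}{\pi y_\iota J^2}-\frac{6}{\pi i}\frac{J'}{J}.
\ee
Since $y_\iota=(\zeta_\iota+\zeta_{\bar\iota})/2i$, each $Y_\iota$ is a
rational function of $z_1,\dots,z_m$. On the arc, $y_\iota=y_r/|J|^2$ and
$\bar J=J-2iy_rJ'$, so $Y_\iota=3/(\pi y_r)$. Thus on the arc
\be\label{rel}
\rho_\iota=|\alpha_\iota|^2\rho_r,\qquad
P_\iota=\alpha_\iota^{-2}(P_r+\beta_\iota).
\ee

\subsection{Transcendence}

Let $\M$ be the field of germs of meromorphic functions of $t$ at $t=0$,
and let $D=d/dt$. All quantities evaluated on the arc belong to $\M$.

Let $\Omega$ be the $\M$-vector space of K\"ahler differentials of $\M$
over $\C$. It is generated by symbols $df$ obeying linearity and the Leibniz
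rule. The $df_1,\dots,df_l$ are linearly independent exactly when
$f_1,\dots,f_l$ are algebraically independent. Linear functionals on
$\Omega$ are the same as $\C$-linear derivations of $\M$.

The symbol $d$ respects algebraic relations, but not exponential ones. To
include the latter we divide by the subspace $\Theta$ spanned by the forms
\be
\theta=\frac{df}{f}-dg\qquad\mbox{with}\qquad Df=f\,Dg .
\ee
These forms are closed and vanish on $D$. For a function $F(z)$ we put
$\e_r[F]=d\big(F(z_r)\big)-F'(z_r)\,dz_r$, which also vanishes on $D$.

The result we need from the literature is Theorem 1.3 of Pila and Tsimerman
\cite{pt}. Let a field of characteristic zero carry commuting derivations
$\delta_p$, with common constants $\C$. Suppose its nonzero elements
$z_r,j_r,j_r',j_r'',j_r'''$ satisfy the third order differential equation of
$j$ and $\delta_pj_r^{(l)}=j_r^{(l+1)}\delta_pz_r$ for $l=0,1,2$. Suppose
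also that the $j_r$ are nonconstant and that no modular polynomial relates
two of them. Then
\be\label{PT}
{\rm tr.deg}_\C\,\C(z_r,j_r,j_r',j_r'':r=1,\dots,m)\ \ge\
3m+{\rm rank}\,(\delta_pz_r).
\ee

The following lemma is a linear version of the joint Ax--Schanuel theorem
for $j$ and the exponential, proved in \cite{bcfn}. We derive it from
(\ref{PT}) in the form that we need. The use of a connection form is taken
from \cite{bcfn}, and the use of the Lie derivative from Ax \cite{ax}.

\medskip\noindent{\bf Lemma.} {\it If $m\ge1$, the $3m+1$ forms $\e_r[j]$,
$\e_r[\chi]$, $\e_r[E_2]$ and $dz_1$ are linearly independent in
$\Omega/\Theta$.}

\medskip\noindent{\it Proof.} We first show that the $\e$'s are independent
in $\Omega$. Both $j'/\chi^2$ and
$\chi^{-2}(j''/j'-\frac{\pi i}{3}E_2)$ are modular functions. So the
$\e$'s span the same space as $\e_r[j],\e_r[j'],\e_r[j'']$. Let $p$ be the
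dimension of this space, and $p'$ the transcendence degree of the field
${\cal F}$ on the left of (\ref{PT}).

The derivations of ${\cal F}$ which annihilate these forms make up a space
of dimension $p'-p$. It is closed under commutators, by the chain rule, and
its elements are determined by their values on the $z_r$. A basis dual to
$p'-p$ suitable $dz_r$ therefore commutes. If the whole basis kills $f$,
then $df$ is a combination of the $\e$'s, so $Df=0$ and $f\in\C$. No modular
polynomial relates two $j_r$, since the $z_r$ are inequivalent. Now
(\ref{PT}) gives $p'\ge3m+(p'-p)$, so $p=3m$.

Next, for each $r$ (we omit the label) define
\[
Y=\begin{pmatrix}1&0\\ z&1\end{pmatrix}
\begin{pmatrix}\chi&\frac{\pi i}{6}E_2/\chi\\0&1/\chi\end{pmatrix},\qquad
B=\begin{pmatrix}0&q\\1&0\end{pmatrix}\frac{\chi^2}{j'}\,dj,\qquad
q=\frac{\pi^2E_4}{36\chi^4},
\]
and $\omega=dY\,Y^{-1}-YBY^{-1}$. The coefficients of $B$ are algebraic in
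$j$, so $dB=0=B\wedge B$. It follows that $d\omega=\omega\wedge\omega$.
The Ramanujan equations give
\[
Y^{-1}\omega Y=\begin{pmatrix}
\e[\chi]/\chi&\ \frac{\pi i}{6}\e[E_2]/\chi^2-q\chi^2\e[j]/j'\\[1mm]
-\chi^2\e[j]/j'&-\e[\chi]/\chi\end{pmatrix}.
\]
Thus the three components $\omega_0=\omega_{11}$, $\omega_+=\omega_{12}$,
$\omega_-=\omega_{21}$ span the same space as the three $\e$'s. They obey
\be\label{MC}
d\omega_0=\omega_+\wedge\omega_-,\qquad
d\omega_\pm=\pm2\,\omega_0\wedge\omega_\pm .
\ee

Suppose that the $3m$ components were dependent modulo $\Theta$. Then they
would be linearly dependent together with some independent generators
$\theta_1,\dots,\theta_l$. Choose a relation with as few terms as possible,
with one coefficient equal to 1. The Lie derivative $i_Dd+d\,i_D$ kills
every $\theta$, and by (\ref{MC}) every component of $\omega$. Applied to
the relation it gives a shorter one, which must be trivial. So all the
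coefficients are constants.

Now apply $d$. The $\theta$'s drop out, and we get a nontrivial relation
among the $3m$ two-forms on the right of (\ref{MC}). This is impossible,
because the $3m$ one-forms are independent.

Finally, $D$ annihilates $\Theta$ and the $\e$'s but not $dz_1$.
\hfill$\square$

\subsection{Two Identities}

We claim that along any flat direction of a potential (\ref{form}), and for
every class $r$,
\be\label{ward}
A_r\equiv\sum_{\iota\in r}\alpha_\iota^{-2}
\frac{\d\Phi}{\d P_\iota}=0,\qquad
B_r\equiv\sum_{\iota\in r}\rho_\iota\frac{\d\Phi}{\d\rho_\iota}=0 .
\ee
If $\iota$ and $\bar\iota$ both lie in $r$, their common $\rho$ is counted
twice in $B_r$.

To prove this, extend $V$ holomorphically by treating the $\zeta_\iota$,
$\phi$ and $\bar\phi$ as independent. Then substitute $\zeta_\iota=gz_r$ for
the nonconstant $\zeta_\iota$, and their values for the constant ones. This
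leaves a holomorphic function of $x=(z_1,\dots,z_m,\phi,\bar\phi)$, whose
first derivatives vanish on the arc.

For any holomorphic function $\Psi(x)$ define
\[
\e[\Psi]=d\big(\Psi(x(t))\big)-\sum_k\frac{\d\Psi}{\d x_k}\,dx_k
\ \in\ \Omega/\Theta .
\]
This operation obeys the chain rule for elementary functions, and vanishes
on rational functions of $x$. Also $\e[V]=0$, since $V$ is constant and
stationary on the arc. For a function of $z_r$ which is algebraic over
$\C(j_r)$, the result is a multiple of $\e_r[j]$. Modulo the forms
$\e_r[j]$, equations (\ref{chi}) and (\ref{Pi}) give, for $\iota\in r$,
\[
\frac{\e[\chi(\zeta_\iota)]}{\chi(\zeta_\iota)}\equiv
\frac{\e_r[\chi]}{\chi_r},\qquad
\e[P_\iota]\equiv\alpha_\iota^{-2}
\Big(\frac{\e_r[E_2]}{\chi_r^2}-2P_r\frac{\e_r[\chi]}{\chi_r}\Big).
\]
Using $\rho_\iota=y_\iota\chi(\zeta_\iota)\chi(\zeta_{\bar\iota})$ we obtain
\[
0=\e[V]\equiv\sum_r\Big[A_r\frac{\e_r[E_2]}{\chi_r^2}
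+(B_r-2P_rA_r)\frac{\e_r[\chi]}{\chi_r}\Big].
\]
By the lemma each coefficient vanishes, which proves (\ref{ward}).

The content of (\ref{ward}) is that a flat direction has to be stationary
under more variations than those of the fields. The energy must also be
stationary when $E_2$ is shifted, or $\rho$ rescaled, with all modular
functions held fixed.

\section{Wilson and 2PI Actions}

\subsection{Supergravity Basics}

Remove the factor $\prod_i\eta(\tau_i)^{-2n_i}$ from $W$ by a K\"ahler
transformation, and absorb the same factor in each $U_a$. Then
(\ref{wilson}) and (\ref{2pi}) both take the form
\be\label{class}
e^{-K/3}=e^{-K_0(\phi,\bar\phi)/3}\prod_i(2\rho_i)^{n_i/3}
-\sum_a|\lambda_a|^2 .
\ee
Here $W$ and the $\lambda_a$ are holomorphic elementary functions of $\phi$
and of modular functions. In the Wilson action
$\lambda_a^3\propto Q_ae^{-\kappa_aS}$. In the 2PI action
$\lambda_a^3\propto U_a$, and the bracket in (\ref{2pi}) becomes
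$S+\frac{c_a}{3}\log(U_a/Q_a)+\xi_a$.

We prove Theorem 1 for the whole class (\ref{class}). The fields $\phi$ may
therefore include any further duality invariant matter.

Introduce the compensator $S_0$, as in \cite{q}, and set
\[
\N=-3|S_0|^2e^{-K/3}=\N_p+3\sum_a|\Lambda_a|^2,\qquad
\Lambda_a=S_0\lambda_a,\qquad {\cal W}=S_0^3W .
\]
Both $\N$ and its perturbative part $\N_p$ are negative. Let $I,J$ run over
$(S_0,u_i,\phi)$. The auxiliary fields solve
$\N_{I\bar J}F^I=-\bar{\cal W}_{\bar J}$, and the potential is
\be\label{VJ}
V=\frac{9\hat V}{\N^2},\qquad
\hat V=\N^{I\bar J}{\cal W}_I\bar{\cal W}_{\bar J}
=\N_{I\bar J}F^I\bar F^{\bar J}.
\ee
To check this, put $C=F^0/S_0-\frac13K_kF^k$, where $k$ excludes $S_0$. Then
\[
\N_{I\bar J}F^I\bar F^{\bar J}=|S_0|^2e^{-K/3}
\big(K_{k\bar l}F^k\bar F^{\bar l}-3|C|^2\big),\qquad
{\cal W}_IF^I=S_0^3\big(3WC+F^kD_kW\big),
\]
so (\ref{VJ}) equals $e^K(|DW|^2-3|W|^2)$. By (\ref{drho}) it has the form
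(\ref{form}).

\subsection{The Sum Rule}

Suppose that some moduli vary along a flat direction. Let $\sum'$ denote a
sum over these moduli, and put
\[
\nu=\frac13{\sum_i}'n_i>0,\qquad
{\cal D}={\sum_i}'\rho_i\frac{\d}{\d\rho_i}.
\]
The derivative is taken at fixed $P_\iota$ and fixed modular functions.
Adding the identities $B_r=0$ gives ${\cal D}V=0$.

Neither ${\cal W}_I$ nor the $\Lambda_a$ and their derivatives contain
$\rho_i$. With $\ell=\log(-\N_p)$ we have
$(\N_p)_{I\bar J}=\N_p(\ell_I\ell_{\bar J}+\ell_{I\bar J})$. By
(\ref{drho}), the bracket depends on $\rho_i$ only through
$\ell_{u_i\bar u_i}=-n_i/(12\rho_i^2)$. Therefore ${\cal D}\N=\nu\N_p$, and
\begin{align*}
{\cal D}\hat V&=-({\cal D}\N_{I\bar J})F^I\bar F^{\bar J}\\
&=-\nu\Big(\hat V-3\sum_a|F^I\d_I\Lambda_a|^2\Big)
-\N_p{\sum_i}'\frac{n_i|F^{u_i}|^2}{6\rho_i^2}.
\end{align*}
The condition ${\cal D}V=0$ reads
${\cal D}\hat V=2\nu\hat V\N_p/\N$, that is
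\be\label{sum}
\Big(1+\frac{2\N_p}{\N}\Big)\hat V=3\sum_a|F^I\d_I\Lambda_a|^2
+\frac{|\N_p|}{\nu}{\sum_i}'\frac{n_i|F^{u_i}|^2}{6\rho_i^2}.
\ee
The bracket on the left is positive and the right side is nonnegative.
Hence {\it a flat direction which moves any modulus has $V\ge0$}. This
proves Theorem 1.

Notice that $K_0$ enters (\ref{sum}) only through quantities of known sign.
The nonperturbative correction to the K\"ahler potential enters with the
sign $k_a\ge0$ adopted in \cite{q}, which is the sign the argument needs.

\section{Scenarios for Moduli Stabilization}

We now take the tree-level K\"ahler potential and allow either sign of $V$.
For (\ref{race}) define
\[
s=S+S^*,\qquad w=e^{-\kappa S},\qquad Q=\sum_aQ_aw^{d_a},\qquad
v=\frac{Q_S}{Q},\qquad Z=\prod_i(2\rho_i)^{-n_i},
\]
where $Q_S=-\kappa w\,\d_wQ$. Where $W\ne0$, equation (\ref{drho}) gives
\be\label{V}
V=\frac{Z|Q|^2}{s}\Big[\,|1-sv|^2-3+\frac{\pi^2}{9}\sum_in_i\rho_i^2
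|P_i-H_i|^2\Big],\qquad
H_i=\frac{6}{\pi in_i}\frac{\d_{u_i}Q}{Q}.
\ee
For (\ref{sdual}) one omits the factor $1/s$ and the term $|1-sv|^2$. We set
$H_\iota=H_i$ for $\zeta_\iota=\tau_i$ and $H_\iota=\bar H_i$ for its
partner.

Suppose that a flat direction with $W\neq0$ moves some modulus. The
identity $A_r=0$ says that
$\sum_{\iota\in r}n_\iota\alpha_\iota^{-2}\rho_\iota^2\,
\overline{(P_\iota-H_\iota)}=0$. Insert (\ref{rel}), divide by $\rho_r^2$
and conjugate. The result is
\be\label{mean}
P_r=M_r\equiv\frac{\sum_{\iota\in r}n_\iota(\alpha_\iota^2H_\iota-\beta_\iota)}
{\sum_{\iota\in r}n_\iota}\qquad\mbox{for every }r.
\ee

By the lemma, the forms $dz_r,dj_r,d\chi_r,dE_r$ span at least $3m+1$
dimensions in $\Omega/\Theta$. So some $dE_r$ lies outside the span of the
$3m$ forms $dz_r,dj_r,d\chi_r$. There is then a derivation $\delta$ of $\M$,
annihilating $\Theta$, such that
\be\label{delta}
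\delta z_r=\delta j_r=\delta\chi_r=0\ \mbox{ for all }r,\qquad
\delta E_r\ne0\ \mbox{ for some }r .
\ee
Let ${\cal C}$ be the field of elements killed by $\delta$. It contains
every element of $\M$ algebraic over it. In particular it contains all the
$y_i$, $\rho_i$, $\alpha_\iota$, $\beta_\iota$ and all modular functions of
the $\zeta_\iota$. Since $\delta$ annihilates $\Theta$, we also have
$Z\in{\cal C}$, $\delta w=-\kappa w\,\delta S$ and
$\delta\bar w=-\kappa\bar w\,\delta S^*$. From (\ref{mean}) and
(\ref{delta}),
\be\label{key}
\delta M_r=\delta P_r=\chi_r^{-2}\,\delta E_r\ne0\quad\mbox{for some }r.
\ee

\subsection{S Duality}

In the model (\ref{sdual}) each $H_\iota$ is a rational function of modular
functions. Then $M_r\in{\cal C}$ for all $r$, contradicting (\ref{key}). So
this model has no flat direction with $W\ne0$, whatever the function $Q$.

The same argument fixes the moduli in (\ref{race}) for $N=1$, because $S$
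cancels from $H_i$. At fixed moduli the potential is a nonzero multiple of
$e^{-\kappa_1s}[(1+\kappa_1s)^2+{\rm const}]/s$. This is not constant in
$s$, so only ${\rm Im}\,S$ can vary.

\subsection{Several Condensates}

Let $N\ge2$, and suppose there is a flat direction with $W\ne0$ and
$Q_1Q_N\ne0$. We first reduce it to a problem for the dilaton alone.

If no modulus moves, take $\delta=D$ and ${\cal C}=\C$. Otherwise take
$\delta$ from (\ref{delta}). Each $M_r$ is a rational function of $w$ and
$\bar w$ over ${\cal C}$, so (\ref{key}) shows that $\delta$ cannot kill
both. In either case
\be\label{move}
(\delta S,\delta S^*)\ne(0,0).
\ee

For the moving moduli, replace $P_\iota$ in (\ref{V}) by
$\alpha_\iota^{-2}(M_r(w,\bar w)+\beta_\iota)$. This gives a rational
function of three variables with coefficients in ${\cal C}$,
\be
R(s,w,\bar w)=Z\,Q\bar Q\;\Xi,\qquad
\Xi=\frac{(1-sv)(1-s\bar v)+b}{s}.
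\ee
Here $b$ does not depend on $s$. It is a polynomial over ${\cal C}$ in the
$H_i(w)$ and $\bar H_i(\bar w)$. Each $H_i$ is a polynomial in $w$, with
exponents between $d_1$ and $d_N$, divided by $Q(w)$. Since $Q_1Q_N\ne0$,
its only possible poles on the projective line are the nonzero roots of
$Q$. The same is true of $v$, and
\be\label{ends}
v(0)=-\kappa_1,\qquad v(\infty)=-\kappa_N .
\ee

On the arc $R$ equals $V$. Their derivatives with respect to $S$ and $S^*$
also agree, because the extra terms are $\sum_rA_r\,\d M_r=0$. Hence on the
arc
\be\label{stat}
R=V_0,\qquad R_s=\kappa wR_w=\kappa\bar wR_{\bar w}.
\ee
Put $x=w\bar w$, so that $\delta x=-\kappa x\,\delta s$. There are two cases.

\medskip\noindent{\it The case $\delta s=0$.} Then $s,x\in{\cal C}$, and by
(\ref{move}) $w$ is transcendental over ${\cal C}$. After setting
$\bar w=x/w$, the equations (\ref{stat}) are identities in $w$. Let
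$w\to\infty$. The product $Q\bar Q$ has a pole of order $d_N-d_1>0$, while
$w\,\Xi_w\to0$ and
\[
\Xi\to\Xi_\infty(s)=\frac{(1+\kappa_Ns)(1+\kappa_1s)+b_\infty}{s}.
\]
The equation $R=V_0$ forces $\Xi_\infty(s)=0$. The next equation in
(\ref{stat}) is $\Xi_s+v\,\Xi-\kappa w\,\Xi_w=0$, and it forces
$\Xi_\infty'(s)=0$. Together they give
\[
0=(s\,\Xi_\infty)'=\kappa_1+\kappa_N+2\kappa_1\kappa_Ns ,
\]
which is impossible for $s>0$.

\medskip\noindent{\it The case $\delta s\ne0$.} Now $s$ and $x$ are
algebraically independent over ${\cal C}$. Indeed, $s$ is transcendental.
If $x$ were algebraic of degree $d$ over ${\cal C}(s)$, the constant term
$c_0\neq0$ of its monic minimal polynomial would obey
$dc_0/ds=-\kappa d\,c_0$. No nonzero rational function does so.

There is thus a derivation $\d$ of $\M$ over ${\cal C}$ with $\d s=1$ and
$\d x=0$. Applying it to $R=V_0$ and using (\ref{stat}), we find
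$0=R_s(\d s+\d x/\kappa x)=R_s$. The equations $R_s=0$ and $R=V_0$ are
\be\label{two}
s^2v\bar v=1+b,\qquad 2s\,Q_S\bar Q_S=V_0/Z+Q\bar Q_S+Q_S\bar Q .
\ee
If $Q_S$ vanished on the arc, so would its conjugate. Then $w$ and $\bar w$
would be algebraic over ${\cal C}$, contrary to (\ref{move}). So
(\ref{two}) shows that $s\in{\cal C}(w,\bar w)$. This field contains both
$s$ and $x$, and hence $w$ and $\bar w$ are algebraically independent over
${\cal C}$. Eliminating $s$ from (\ref{two}) therefore gives an identity of
rational functions of two variables,
\be\label{id}
\big(V_0/Z+Q\bar Q_S+Q_S\bar Q\big)^2=4\,Q_S\bar Q_S\,Q\bar Q\,(1+b).
\ee

By (\ref{ends}), $v(w)$ is not constant, so it has a zero $w_0\ne\infty$ in
the algebraic closure of ${\cal C}$. We have $Q(w_0)\ne0$. For $w_0\ne0$
this is because nonzero roots of $Q$ are poles of $v$. For $w_0=0$ it is
because then $d_1=0$ and $Q(0)=Q_1$. Thus $Q_S(w_0)=0$, and $b$ is regular
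at $w=w_0$. At this value (\ref{id}) becomes
\[
V_0/Z+Q(w_0)\,\bar Q_S(\bar w)=0\qquad\mbox{for all }\bar w .
\]
But $\bar Q_S$ is a polynomial of degree $d_N>0$. This contradiction
excludes the second case, and so there is no flat direction.

\subsection{Counting the Vacua}

To pass from the absence of flat directions to finiteness we use tame
geometry, as in \cite{tame}. A set definable in the o-minimal structure
$\mathbb R_{\rm an,exp}$ is a finite union of real analytic cells. In a
definable family of finite sets, the number of points is bounded
\cite{dm}.

A fundamental domain of $\Gamma$ is a finite union of images of the standard
one. On each of these, modular functions, $\eta$ and $E_2$ are definable by
their expansions at the cusp, as observed for $j$ in \cite{ps}. The function
$w$ is definable on the strip $0\le{\rm Im}\,S<2\pi/\kappa$. So the sets in
Theorem 2 are definable. In case (c) we take the slice ${\rm Im}\,S=0$,
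which meets each axion circle once.

If one of these sets were infinite, it would contain a cell of positive
dimension, and hence an arc of the kind just excluded. Treating the
coefficients of the superpotential as parameters gives the uniform bound.
This completes the proof of Theorem 2.

\subsection{The Exceptional Cases}

Theorem 2 leaves out the points with $W=0$. Those which break supersymmetry
are never minima. This is a case of the sgoldstino bound \cite{gs}. With
$F_k=D_kW$, the stationarity condition at $W=0$ is $\bar F^lD_kF_l=0$, and
the standard mass matrix reduces to
\[
V_{k\bar l}\,\bar F^kF^{\bar l}
=-e^K\sum_k\frac{2}{n_k}\big(K^{k\bar k}|F_k|^2\big)^2<0,
\]
where $n_S=1$. Therefore {\it every local minimum of (\ref{sdual}) is either
isolated or a supersymmetric Minkowski vacuum}. The same holds for
(\ref{race}) with $N\ge2$, wherever $Q_1Q_N\ne0$.

Flat directions with $W=0$ do occur. Take (\ref{sdual}) with two moduli and
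$n_1=n_2=1$. For $Q=(j(\tau_1)-j(\tau_2))^2$, the diagonal $\tau_1=\tau_2$
consists of supersymmetric Minkowski vacua. For a de Sitter example, let
$\gamma_2=E_4/\eta^8$ and $\gamma_3=E_6/\eta^{12}$, which are modular
functions for $\Gamma(6)$, and take
\[
Q=\frac{\gamma_2(\tau_1)-\gamma_2(\tau_2)}{\gamma_3(\tau_1)+\gamma_3(\tau_2)} .
\]
Since $\d_u\gamma_2=-\frac{2\pi i}{3}\gamma_3$, on the diagonal we have
$Q=0$ and $\d_{u_1}Q=-\d_{u_2}Q=-\pi i/3$. This gives the constant value
$V=2\pi^2/9$. The transverse derivatives vanish because $V$ is symmetric
under $\tau_1\leftrightarrow\tau_2$. So the condition $W\ne0$ is needed in
Theorem 2, and the condition $V<0$ is needed for the class (\ref{class}).
Flat directions of positive energy involving matter fields were found
earlier in \cite{glm}.

The condition $Q_1Q_N\ne0$ is also needed. Take one modulus and
$Q=w+(j-1728)^2w^2$. At $\tau=i$ the second term affects neither $V$ nor its
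gradient. This point is self-dual and has $P=H=0$. There
$V\propto e^{-\kappa s}[(1+\kappa s)^2-3]/s$, which is stationary at
$\kappa s=\sqrt2$ for every value of the axion.

\section{Conclusions}

\begin{description}
\item[(i)] With the tree-level K\"ahler potential, the lifting of the moduli
degeneracy is a consequence of duality and does not depend on the choice of
modular superpotential. At nonzero gravitino mass the $S$-dual models have
finitely many inequivalent stationary points. So do the racetrack models
wherever the condensates are nonzero. Supersymmetry breaking vacua are
included, and no tuning can produce a flat direction.

\item[(ii)] The Wilson and 2PI actions obey one and the same sum rule
(\ref{sum}). It fixes the moduli in every anti-de Sitter vacuum, for any
elementary dilaton K\"ahler potential. For these corrected actions we have
not shown that the dilaton is fixed as well, nor treated flat directions
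with $V\ge0$ beyond the sum rule.

\item[(iii)] The results concern the degeneracy of vacua. They do not
guarantee that a minimum exists, and an isolated stationary point may still
have a massless mode which is lifted at higher order. They give no
information on the size of the cosmological constant.

\item[(iv)] We have not included Green--Schwarz mixing of $S$ and $T_i$,
matter of nonzero modular weight, $D$ terms or Wilson lines. The identities
(\ref{ward}) hold for any potential of the form (\ref{form}), but the sign
in (\ref{sum}) and the argument of section 5 would have to be reexamined.
\end{description}

\begin{thebibliography}{99}
\bibitem{q} F. Quevedo, {\it Gaugino condensation, duality and
supersymmetry breaking}, hep-th/9511131.
\bibitem{filq} A. Font, L.E. Ib\'a\~nez, D. L\"ust, F. Quevedo, Phys. Lett.
B245 (1990) 401; S. Ferrara, N. Magnoli, T. Taylor, G. Veneziano, Phys.
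Lett. B245 (1990) 409; H.P. Nilles, M. Olechowski, Phys. Lett. B248 (1990)
268; P. Bin\'etruy, M.K. Gaillard, Phys. Lett. B253 (1991) 119.
\bibitem{cfilq} M. Cveti\v c, A. Font, L.E. Ib\'a\~nez, D. L\"ust,
F. Quevedo, Nucl. Phys. B361 (1991) 194.
\bibitem{race} N. Krasnikov, Phys. Lett. B193 (1987) 37; B. de Carlos,
J.A. Casas, C. Mu\~noz, Nucl. Phys. B399 (1993) 623.
\bibitem{filq2} A. Font, L.E. Ib\'a\~nez, D. L\"ust, F. Quevedo, Phys.
Lett. B249 (1990) 35.
\bibitem{bdqq} C.P. Burgess, J.-P. Derendinger, F. Quevedo, M. Quir\'os,
hep-th/9505171.
\bibitem{vy} G. Veneziano, S. Yankielowicz, Phys. Lett. B113 (1982) 231.
\bibitem{giu} E. Gonzalo, L.E. Ib\'a\~nez, A.M. Uranga, arXiv:1812.06520.
\bibitem{npp} P.P. Novichkov, J.T. Penedo, S.T. Petcov, arXiv:2201.02020.
\bibitem{kw} S.F. King, X. Wang, arXiv:2310.10369.
\bibitem{lrw} J.M. Leedom, N. Righi, A. Westphal, arXiv:2212.03876;
arXiv:2605.05322.
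\bibitem{tame} T.W. Grimm, arXiv:2112.08383; B. Bakker, T.W. Grimm,
C. Schnell, J. Tsimerman, arXiv:2112.06995.
\bibitem{gm} T.W. Grimm, J. Monnee, arXiv:2311.09295; T.W. Grimm,
D. van de Heisteeg, arXiv:2404.12422.
\bibitem{pt} J. Pila, J. Tsimerman, {\it Ax--Schanuel for the
$j$-function}, Duke Math. J. 165 (2016) 2587, arXiv:1412.8255.
\bibitem{bcfn} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo,
{\it A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.
\bibitem{ax} J. Ax, Ann. of Math. 93 (1971) 252.
\bibitem{dm} L. van den Dries, C. Miller, Israel J. Math. 85 (1994) 19;
Duke Math. J. 84 (1996) 497.
\bibitem{ps} Y. Peterzil, S. Starchenko, Selecta Math. 10 (2004) 525.
\bibitem{gs} M. G\'omez-Reino, C.A. Scrucca, hep-th/0602246.
\bibitem{glm} M.K. Gaillard, D.H. Lyth, H. Murayama, hep-th/9806157.
\end{thebibliography}
\end{document}
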